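\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\e}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}
\newcommand{\Vb}{\bar V}
\newcommand{\Rc}{\check R}
\newcommand{\Pc}{\check{\mathbf P}}
\newcommand{\U}{U_q(\hat L^{(2)})}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Note}{\medskip\noindent{\bf Note:} }

\title{A Short Derivation of R-matrices\\ for Twisted Quantum Affine Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formulas of Delius, Gould and Zhang for the
R-matrices of $U_q(A_{2l}^{(2)})$, $U_q(A_{2l-1}^{(2)})$ and
$U_q(D_{l+1}^{(2)})$. Comparing one Jimbo equation with the transpose of
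another reduces the problem to differentiating a monomial at $q=1$.
\end{abstract}

\section{Introduction}

Integrable lattice models and factorized scattering theories are built from
solutions of the Yang-Baxter equation
\begin{equation}\label{YB}
R^{12}(u_1)R^{13}(u_1u_2)R^{23}(u_2)=R^{23}(u_2)R^{13}(u_1u_2)R^{12}(u_1).
\end{equation}
A quantum affine algebra provides a solution for any three of its finite
dimensional modules \cite{Dri86}, and the problem is to write it down. For
twisted algebras the vector representations were treated in
\cite{Baz85,Jim86}. Delius, Gould and Zhang \cite{DGZ96} then found spectral
decompositions for the three families listed below, in which the modules stay
irreducible under the finite dimensional subalgebra $L_0$.

Their proof uses the tensor product graph of \cite{ZGB91,DGZ94}. The signs in
its recursion come from a parity operator, and to find the parities one
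branches each component of the tensor product from a larger Lie algebra $L$ to
$L_0$. Since the true edges are not known, the graph is enlarged by a selection
rule for tensor operators, and the recursion is checked around every closed
loop. The same scheme was later used for superalgebras \cite{GZ99}. Other
R-matrices of twisted type have been found by computing with $q$-deformed
highest weight vectors \cite{JMO,KO,Oh}, and those of the first fundamental
modules by $q$-characters \cite{DM}.

The proof given here needs no parities, no branching of the components, no
enlarged graph, no loop checks and no irreducibility theorem for tensor
products. It has two steps.
\begin{enumerate}
\item Jimbo's equation for $f_0$ and the transpose of the one for $e_0$ give two
expressions for the same ratio of eigenvalues. Equating them determines the
ratio up to a sign, and one nonzero matrix element at $q=1$ decides the sign.
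\item At $q=1$ the highest weight vectors are monomials in a few generators.
One application of the Leibniz rule shows that a component occurs, joins it to
a higher one, and supplies the sign.
\end{enumerate}

Several ingredients are borrowed. The two-term recursion and the use of Casimir
values at $u=0$ come from \cite{ZGB91,DGZ94}. Edges visible at $q=1$ were
considered in \cite{DGZ94}, but set aside as hard to determine. The inductive
construction of the modules follows \cite{DZ95,DGZ96}. Self-adjointness of the
R-matrix for the contravariant form is one of the tools of \cite{DM}, and
products of highest weight vectors are familiar from invariant theory
\cite{How95}. No result of these papers is assumed. We rely only on the general
properties of quantum groups recalled in section \ref{squant} and on textbook
facts about the classical Lie algebras.

Section \ref{sclass} introduces the classical modules and section \ref{squant}
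the quantum algebras. Section \ref{ssolve} states the theorem and proves it for
the following products, where $\om_i=\e_1+\dots+\e_i$ and $1\le k\le r$:
\[
\begin{array}{|c|cc|cc|l|}
\hline
\mathrm{I}&U_q(A_{2l}^{(2)})&l\ge2&V(\om_k)\ot V(\om_r)&r\le l&\text{section \ref{sI}}\\
\mathrm{II}&U_q(A_{2l-1}^{(2)})&l\ge3&V(k\om_1)\ot V(r\om_1)&&\text{section \ref{sII}}\\
\mathrm{III}&U_q(D_{l+1}^{(2)})&l\ge2&V(\frac k2\om_l)\ot V(\frac r2\om_l)&&\text{section \ref{sIII}}\\
\hline
\end{array}
\]
In case I the formula of \cite{DGZ96} is given for $k+r\le l$, a restriction we
do not need. The modules are constructed in section \ref{saff}. Appendix
\ref{agen} lists the generators, and appendix \ref{adec} shows that no
component has been missed.

\section{Twisted affine Lie algebras and their modules}\label{sclass}

The twisted affine algebra $\hat L^{(2)}$ is attached to a simple Lie algebra
$L=L_0\oplus L_1$ graded by a diagram automorphism of order two \cite{Kac90}.
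The $L_0$-module $L_1$ is irreducible, with highest weight $\theta$. Table
\ref{t1} lists our cases. The $\e_i$ are orthonormal, $\alpha_1,\dots,\alpha_l$
are the usual simple roots of $L_0$, and $\alpha_0=-\theta$. The algebra $L$ has
generators $E_i,F_i$, $0\le i\le l$, of weights $\pm\alpha_i$, and
$H_i=[E_i,F_i]$ acts on a vector of weight $\mu$ by $(\alpha_i,\mu)$. Those with
$i\ge1$ generate $L_0$, while $E_0,F_0\in L_1$.

\begin{table}[ht]
\[
\begin{array}{c|l|c|c|c|c}
&L&L_0&\theta&\Vb_k&\La_k\\ \hline
\mathrm{I}&sl(n),\ n=2l+1&B_l&2\e_1&\bigwedge^k\CC^n\ \ (k\le l)&\om_k\\
\mathrm{II}&sl(n),\ n=2l&C_l&\e_1+\e_2&S^k\CC^n&k\om_1\\
\mathrm{III}&so(2l+2)&B_l&\e_1&k\text{th Cartan power of a half-spin module}&\frac k2\om_l
\end{array}
\]
\caption{The three families. A bar marks a classical module.}\label{t1}
\end{table}

Each $L$-module $\Vb_k$ in the table is irreducible under $L_0$, with highest
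weight $\La_k$ \cite{FH}. In case III we regard it as a direct summand of
$S^k\Vb_1$. In case I we extend the notation $\om_i$ by $\om_0=0$ and
$\om_{n-i}=\om_i$. The Casimir element of $L_0$ takes the value
\begin{equation}\label{cas}
C(\nu)=\sum_i\nu_i(\nu_i+2l+1-2i)\ \text{ for }B_l,\qquad
C(\nu)=\sum_i\nu_i(\nu_i+2l+2-2i)\ \text{ for }C_l
\end{equation}
on the module with highest weight $\nu=\sum\nu_i\e_i$. For $A\in L$ and
$\kappa=\pm$ we write
\[
A^\kappa=A\ot1+\kappa\,1\ot A .
\]

\section{Twisted quantum affine algebras and Jimbo's equations}\label{squant}

We work over $\CC[[\hbar]]$ with $q=e^\hbar$, and pass to $\CC((\hbar))$ when we
need to divide. The algebra $\U$ has generators $e_i,f_i,h_i$, $0\le i\le l$.
The $h_i$ commute, $e_j$ and $f_j$ have weights $\pm\alpha_j$, the $q$-Serre
relations hold, and
\begin{gather}
[e_i,f_j]=\delta_{ij}[h_i]_q,\qquad [h]_q=\frac{q^h-q^{-h}}{q-q^{-1}},\nonumber\\
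\Delta(a)=a\ot q^{h_i/2}+q^{-h_i/2}\ot a\quad(a=e_i,f_i),\qquad
\Delta(h_i)=h_i\ot1+1\ot h_i.\label{cop}
\end{gather}
The generators with $i\ge1$ span out the subalgebra $U_q(L_0)$. Modules are free
of finite rank, and $h_i$ acts on weight $\mu$ by $(\alpha_i,\mu)$. The
{\em classical limit} of a module is its reduction modulo $\hbar$, with
$e_i,f_i$ acting as $E_i,F_i$. The module $V(u)$ is $V$ with $e_0,f_0$ replaced
by $ue_0,u^{-1}f_0$.

We call $V$ {\em symmetric} if it has a symmetric bilinear form, nondegenerate
modulo $\hbar$, for which $e_i^T=f_i$ and $h_i^T=h_i$ for all $0\le i\le l$.
Tensor products carry the product form. The coproduct \eqref{cop} commutes with
transposition.

Let $V,W$ be symmetric modules whose classical limits are irreducible under
$L_0$, with highest weights $\lambda,\mu$, and have a multiplicity free product.
Then $V\ot W=\bigoplus_\nu V_0(\nu)$ decomposes under $U_q(L_0)$ as it does
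classically \cite{Lus93}. The summands are orthogonal, so their projectors
satisfy $P_\nu^T=P_\nu$. {\em Jimbo's equations} say that
\[
\Rc(u):V(u)\ot W\to W\ot V(u)
\]
is a homomorphism of $\U$-modules. Let $P$ be the flip and $R$ the universal
R-matrix of $U_q(L_0)$. We use two standard facts \cite{Dri86,Dri90a,Lus93}.

\begin{itemize}
\item[(R1)] The universal R-matrix of $\U$ gives a solution $\Rc(u)$ of Jimbo's
equations which is a power series in $u$ with constant term $PR$. The matrices
$P\Rc(u)$ obtained in this way satisfy \eqref{YB}.
\item[(R2)] On a product of vectors of weights $\mu_1,\mu_2$, $R$ acts by
$q^{(\mu_1,\mu_2)}$ plus terms which raise the first weight and lower the
second. On $V_0(\nu)$, $R_{21}R$ acts by $q^{C(\nu)-C(\lambda)-C(\mu)}$.
\end{itemize}

The operator $R_{21}^T$ intertwines $\Delta$ with its opposite, as $R$ does. By
(R2) the two agree on $v_\lambda\ot W$, where $v_\lambda$ is the highest weight
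vector, and this subspace generates $V\ot W$. Hence $R^T=R_{21}$. It follows
that Drinfeld's unitarized braiding \cite{Dri90b}
\begin{equation}\label{J}
J=J_{VW}=\sum_\nu q^{(C(\lambda)+C(\mu)-C(\nu))/2}\,PR\,P_\nu
\end{equation}
satisfies $J^T=J^{-1}=J_{WV}$. By Schur's lemma every solution of Jimbo's
equations has the form
\begin{equation}\label{form}
\Rc(u)=J\sum_\nu r_\nu(u)P_\nu .
\end{equation}
For the solution in (R1) we have $r_\nu(0)=q^{(C(\nu)-C(\lambda)-C(\mu))/2}$.

\section{Solving Jimbo's equations}\label{ssolve}

As in \cite{DGZ96} we put
\[
\br{\delta}_\pm=\frac{1\pm uq^\delta}{u\pm q^\delta}.
\]
For $k\le r$ the components of $\Vb_k\ot\Vb_r$ will be labelled by the set $M$
of tuples $m=(m_1,\dots,m_N)$ of nonnegative integers described in table
\ref{t2}. The weights $\nu_m$ are distinct. In case I this is because $\nu_m$
determines $c$ and $\{d,n-d\}$, while $c+d\equiv k+r \pmod 2$ and $n$ is odd.
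All the numbers $\delta_j(i)$ with $1\le i\le k$ are positive.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l|l}
&M&\nu_m&\delta_j(i)\\ \hline
\mathrm{I}&m_1+m_2\le k&\om_c+\om_d,\quad c=k-m_1-m_2,&\delta_1(i)=r-k+2i\\
&&d=r+m_1-m_2&\delta_2(i)=n-k-r+2i\\ \hline
\mathrm{II}&k\ge m_1\ge m_2&\La_k+\La_r-m_1\beta_1-m_2\beta_2,&\delta_1(i)=k+r+2-2i\\
&&\beta_1=\e_1-\e_2,\ \ \beta_2=\e_1+\e_2&\delta_2(i)=n+k+r-2i\\ \hline
\mathrm{III}&k\ge m_1\ge\dots\ge m_l&\La_k+\La_r-\sum_jm_j\beta_j,\ \ \beta_j=\e_{l+1-j}&\delta_j(i)=\frac12(k+r)+j-i
\end{array}
\]
\caption{Components and exponents. Here $N=2,2,l$ respectively.}\label{t2}
\end{table}

\begin{theorem}\label{main}
{\rm(a)} Each $\Vb_k$ is the classical limit of a symmetric $\U$-module $V_k$.

{\rm(b)} Let $k\le r$, and let $V_k,V_r$ be symmetric modules with classical
limits $\Vb_k,\Vb_r$. Then $V_k\ot V_r=\bigoplus_{m\in M}V_0(\nu_m)$. Jimbo's
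equations have exactly one solution which acts as the flip on the product of
the highest weight vectors, namely
\begin{equation}\label{result}
\Rc^{k,r}(u)=\sum_{m\in M}\ \prod_{j=1}^N\prod_{i=1}^{m_j}
\br{\delta_j(i)}_{(-1)^j}\ \Pc_m ,
\end{equation}
where $\Pc_m=\Rc^{k,r}(1)P_{\nu_m}=(-1)^{m_1+m_3+\cdots}\,JP_{\nu_m}$. The same
formula holds on $V_r\ot V_k$.

{\rm(c)} We have $\Rc^{r,k}(u^{-1})\Rc^{k,r}(u)=1$, and the matrices
$P\Rc^{k,r}(u)$ satisfy \eqref{YB} on any product of three modules of one
family.
\end{theorem}

The quantum part of the proof is the following lemma, in which $V,W$ are as in
section \ref{squant}.

\begin{lemma}\label{edge}
Let $\delta=\frac12(C(\nu')-C(\nu))\neq0$. Suppose that
$P_{\nu'}A^\kappa P_\nu\ne0$ in the classical limit, for some $A\in L_1$ and
some sign $\kappa$. Then every solution \eqref{form} satisfies
\[
r_\nu(u)=\kappa\,\br{\delta}_\kappa\;r_{\nu'}(u).
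\]
\end{lemma}

\begin{proof}
The elements $A$ with $P_{\nu'}A^\kappa P_\nu=0$ form an $L_0$-submodule of the
irreducible module $L_1$. So we may take $A=F_0$. Choose $\xi\in V_0(\nu)$ and
$\eta\in V_0(\nu')$ with $(\eta,F_0^\kappa\xi)\ne0$ at $\hbar=0$.

On $V(u)\ot W$ the generator $f_0$ acts as $u^{-1}X+Y$, where
$X=f_0\ot q^{h_0/2}$ and $Y=q^{-h_0/2}\ot f_0$, and $e_0$ acts as $uX^T+Y^T$.
Transport the action on $W\ot V(u)$ to $V\ot W$ by $J$. Since $J$ is
orthogonal, $f_0$ and $e_0$ then act as $u^{-1}X'+Y'$ and $uX'^T+Y'^T$ for some
$X',Y'$ independent of $u$. The operator $D=\sum r_\nu P_\nu$ is its own
transpose. The equation for $f_0$ and the transposed equation for $e_0$
therefore read
\[
D(X+uY)=(X'+uY')D,\qquad (uX+Y)D=D(uX'+Y').
\]
Put $x=(\eta,X\xi)$, and define $y,x',y'$ in the same way. Then
\begin{equation}\label{pair}
r_{\nu'}\,(x+uy)=r_\nu\,(x'+uy'),\qquad r_\nu\,(ux+y)=r_{\nu'}\,(ux'+y').
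\end{equation}

First apply this to the solution in (R1). Setting $u=0$ gives $x'=q^\delta x$
and $y'=q^{-\delta}y$. Multiplying the two equations and cancelling
$r_\nu r_{\nu'}$ gives
\[
(x+uy)(ux+y)=(x'+uy')(ux'+y').
\]
The coefficient of $u$ is $x^2+y^2=q^{2\delta}x^2+q^{-2\delta}y^2$. As
$\delta\ne0$, this means $y=\pm q^\delta x$. We chose $\xi,\eta$ so that
$x+\kappa y\neq0$ at $\hbar=0$. Hence $x\ne0$ and $y=\kappa q^\delta x$.

For an arbitrary solution the first equation in \eqref{pair} now becomes
$r_{\nu'}(1+\kappa uq^\delta)=r_\nu(q^\delta+\kappa u)$, which is the assertion.
\end{proof}

The rest of (b) is classical. For $m\ne0$ let $j$ be the largest index with
$m_j>0$, let $\kappa=(-1)^j$, and let $m'\in M$ be obtained by lowering $m_j$ by
one.

\begin{lemma}\label{tree}
There are vectors $\xi_m\in\Vb_k\ot\Vb_r$ of weight $\nu_m$, killed by
$E_1,\dots,E_l$, with $\xi_0\neq0$ and the following property. For each
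$m\neq0$ there is an $A\in L_1$ such that $A^\kappa\xi_m$ is a nonzero scalar
times $\xi_{m'}$. Moreover $C(\nu_{m'})-C(\nu_m)=2\delta_j(m_j)$.
\end{lemma}

This is proved in the next three subsections. Granting it, every $\xi_m$ is
nonzero, by induction on $\sum m_j$. Appendix \ref{adec} shows that only the
$\nu_m$ can occur in $\Vb_k\ot\Vb_r$, each at most once, so we have the
decomposition in (b). Lemma \ref{edge} applies to each step $m\to m'$. These
steps lead from any $m$ to $0$, so a solution is determined by $r_{\nu_0}$.
Dividing the solution in (R1) by $r_{\nu_0}$ gives \eqref{result}, and
$\br{\delta}_\pm=1$ at $u=1$ identifies $\Pc_m$ with $\Rc^{k,r}(1)P_{\nu_m}$.
The flipped vectors $P\xi_m$ serve equally for $\Vb_r\ot\Vb_k$. This proves (b).

Part (c) follows at once. The substitution $u\to u^{-1}$ inverts
$\br{\delta}_\pm$, we have $J_{WV}J_{VW}=1$, and scalar factors do not affect
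\eqref{YB}.

\subsection{The R-matrices of $U_q(A_{2l}^{(2)})$}\label{sI}

Let $\bar\imath=n+1-i$, and let $e_{ij}$ be the matrix units. We view
$\Vb_k\ot\Vb_r$ as the part of bidegree $(k,r)$ of the Grassmann algebra on
$x_1,\dots,x_n,y_1,\dots,y_n$. The operators $A^\pm$ are derivations which
preserve the bidegree. Put $z_i=x_i+y_i$ and
\[
\Omega=\sum_{i=1}^n x_iy_{\bar\imath},\qquad
w_{c,d}=x_1\cdots x_c\,z_1\cdots z_d
=\pm\prod_{i\le c}x_iy_i\prod_{c<i\le d}z_i\qquad(c\le d).
\]
The element $\Omega$ is $L_0$-invariant. The element $w_{c,d}$ has weight
$\om_c+\om_d$ and is killed by $A^+$ for every strictly upper triangular $A$.
With $c,d$ as in table \ref{t2}, let $\xi_m$ be the part of bidegree $(k,r)$ of
\[
\Omega^{m_2}\,w_{c,d}.
\]
Then $\xi_0=\pm x_1\cdots x_k\,y_1\cdots y_r\neq0$. Put $p=c+1$.

If $m_2>0$, the step $m\to m'$ is $(c,d)\to(c+1,d+1)$. Let $s=d+1$ and
$A=e_{p\bar s}+e_{s\bar p}\in L_1$. Since $p+s\le k+r<n$, this matrix is
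strictly upper triangular. So $A^+$ acts only on $\Omega^{m_2}$, and
$A^+\Omega=2(x_py_s+x_sy_p)$. For $c<d$ we have
\[
(x_py_s+x_sy_p)\,z_p=-x_py_p\,z_s,
\]
and for $c=d$ we have $A^+\Omega=4x_py_p$. In both cases
$(A^+\Omega)\,w_{c,d}$ is a nonzero multiple of $w_{c+1,d+1}$, as required.

If $m_2=0<m_1$, the step is $(c,d)\to(c+1,d-1)$, and $p<d<\bar p$. Let
$A=e_{pd}+e_{\bar d\bar p}\in L_1$. The only effect of $A^-$ on $w_{c,d}$ is to
replace $z_d$ by $x_p-y_p$. Since $z_p(x_p-y_p)=-2x_py_p$, we get
$A^-w_{c,d}=\pm2w_{c+1,d-1}$.

Finally $C(\om_c+\om_d)=c(n-c)+d(n-d)+2c$ by \eqref{cas}. The first kind of step
raises this by $2(n-c-d)=2\delta_2(m_2)$, and the second by
$2(d-c)=2\delta_1(m_1)$. This proves lemma \ref{tree} in case I.

\Note The labels of \cite{DGZ96} are $a=k-m_1$ and $c=a-m_2$. In these labels
the coefficient in \eqref{result} is
$\prod_{i=a}^{k-1}\br{k+r-2i}_-\prod_{j=1}^{a-c}\br{n-r-k+2j}_+$. For all
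$k\le r\le l$ the poles agree with the denominators in \cite{Oh}, whose variable
is $(-1)^{k+r}u$.

\subsection{The R-matrices of $U_q(A_{2l-1}^{(2)})$}\label{sII}

One construction covers cases II and III. Let $v$ be the highest weight vector
of $\Vb_1$. We will exhibit $L_0$-highest weight vectors
$g_0=v\ot v,\ g_1,\dots,g_N$ in $\Vb_1\ot\Vb_1$, with $g_j$ of weight
$2\La_1-\beta_1-\dots-\beta_j$, and elements $A_1,\dots,A_N\in L_1$ such that
\begin{equation}\label{chain}
A_jv=0,\qquad A_j^\kappa g_i=0\ \ (i<j),\qquad A_j^\kappa g_j=\pm2g_{j-1},
\qquad\text{where }\kappa=(-1)^j.
\end{equation}
Given these, form the monomial
\[
(1\ot v)^{r-k}\,g_0^{\,k-m_1}g_1^{\,m_1-m_2}\cdots g_N^{\,m_N}
\]
in the commutative algebra $S(\Vb_1)\ot S(\Vb_1)$. It has bidegree $(k,r)$ and
weight $\nu_m$, and it is killed by $E_1,\dots,E_l$. Let $\xi_m$ be its image
under the $L\oplus L$-equivariant projection onto $\Vb_k\ot\Vb_r$. Then
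$\xi_0=v^k\ot v^r\ne0$. If $j$ is the largest index with $m_j>0$, the last
factor present is $g_j^{m_j}$, and the Leibniz rule gives
$A_j^\kappa\xi_m=\pm2m_j\,\xi_{m'}$. Substituting $\nu_{m'}=\nu_m+\beta_j$ into
\eqref{cas} gives the values $\delta_j(m_j)$ of table \ref{t2}. So lemma
\ref{tree} reduces to \eqref{chain}.

In case II write $x_i,y_i$ for the standard bases of the two factors, and take
\begin{align*}
g_1&=x_1y_2-x_2y_1,& A_1&=e_{12}+e_{\bar2\bar1},\\
g_2&=\sum_{i\le l}(x_iy_{\bar\imath}-x_{\bar\imath}y_i),& A_2&=e_{1\bar2}-e_{2\bar1}.
\end{align*}
Here $g_0=x_1y_1$, and $g_2$ is the symplectic invariant. The matrix $A_1$ kills
the first basis vector and $A_2$ kills the first two. Also $A_1^-g_1=-2g_0$ and
$A_2^+g_2=-2g_1$. This is \eqref{chain}.

\Note The labels of \cite{DGZ96} are $a=m_1$ and $b=m_1-m_2$, in which the
coefficient is $\prod_{i=1}^{a-b}\br{n+k+r-2i}_+\prod_{j=1}^{a}\br{k+r+2-2j}_-$.

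\subsection{The R-matrices of $U_q(D_{l+1}^{(2)})$}\label{sIII}

Here $\Vb_1=(\CC^2)^{\ot l}$, with the action by Pauli matrices given in
appendix \ref{agen}. Group $\Vb_1\ot\Vb_1$ into $l$ sites, each a copy of
$\CC^2\ot\CC^2$. With $s_j=|{+-}\rangle+(-1)^j|{-+}\rangle$, put
\[
g_j=|{++}\rangle^{\ot(l-j)}\ot s_j\ot s_{j-1}\ot\dots\ot s_1,\qquad
A_j=\sigma_1^z\cdots\sigma_{l-j}^z\,\sigma_{l+1-j}^+ .
\]
The generator $E_l$ kills $g_j$, because site $l$ carries $|{++}\rangle$ or the
singlet $s_1$. For $i<l$ the generator $E_i$ kills $g_j$ if site $i$ carries
$|{++}\rangle$. Otherwise sites $i,i+1$ carry some $s_{t+1}\ot s_t$. The two
terms of $E_i\ot1+1\ot E_i$ send this to $|{++}\rangle\ot|{--}\rangle$ with
coefficients $(-1)^{t+1}$ and $(-1)^t$, so they cancel. Thus $g_j$ is a highest
weight vector.

Site $l+1-j$ of $g_i$ carries $|{++}\rangle$ when $i<j$, so both $A_j\ot1$ and
$1\ot A_j$ kill it. Likewise $A_jv=0$. Finally
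\[
(A_j\ot1)\,g_j=(-1)^jg_{j-1},\qquad(1\ot A_j)\,g_j=g_{j-1}.
\]
This is \eqref{chain}, and lemma \ref{tree} is proved.

\Note In \cite{DGZ96} the components are labelled by the numbers
$k-m_{l+1-i}$, $1\le i\le l$. The formula given there for $k=1$ is exactly
\eqref{result}. The general formula is printed with the sign $(-1)^{l+i}$ where
\eqref{result} has $(-1)^{l+1-i}$. Since $u\to-u$ turns $\br{\delta}_\pm$ into
$-\br{\delta}_\mp$, the printed version is the R-matrix of the pair
$V_k(-1),V_r$. It too therefore follows from theorem \ref{main}.

\subsection{Construction of the modules}\label{saff}

It remains to prove (a). The module $V_1$ is given in appendix \ref{agen}.
Suppose that $V_k$ has been constructed, with $k<l$ in case I. Apply (b) to
$V_1\ot V_k$ and put $u_0=q^{-\delta_1(1)}$. At $u=u_0$ the factor
$\br{\delta_1(1)}_-$ vanishes, no factor $\br{\delta}_+$ vanishes, and no factor
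has a pole.

In case I the kernel of $\Rc^{1,k}(u_0)$ is therefore the component $m=(1,0)$.
In cases II and III its image is the component $m=0$. In each case we obtain a
$\U$-submodule $V_{k+1}$ of $V_1(u_0)\ot V_k$ or of $V_k\ot V_1(u_0)$, which is
the $U_q(L_0)$-summand of highest weight $\La_{k+1}$. As $u_0=1$ at $\hbar=0$,
its classical limit is the $L$-submodule $\Vb_{k+1}$ of the classical product.

The product form restricts to a nondegenerate form on $V_{k+1}$. For this form
$e_i^T=f_i$ when $i\ge1$, and $f_0^T\equiv e_0$ modulo $\hbar$. Both $e_0$ and
$f_0^T$ commute with $f_1,\dots,f_l$, so each is determined by its value on the
highest weight vector. These values have weight $\La_{k+1}-\theta$. That weight
has multiplicity one, being Weyl conjugate to $\La_{k+1}$, $\La_{k+1}-\alpha_1$
or $\La_{k+1}-\alpha_l$ in the three cases. The values are nonzero modulo
$\hbar$, because $(\La_{k+1},\theta)>0$. Hence $f_0^T=\gamma e_0$ with
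$\gamma\in1+\hbar\CC[[\hbar]]$. Replacing $e_0,f_0$ by
$\gamma^{1/2}e_0,\gamma^{-1/2}f_0$ makes $V_{k+1}$ symmetric. This completes the
proof of theorem \ref{main}.\hfill$\square$

\Note The same multiplicity argument shows that every extension of the
$U_q(L_0)$-module $V_k$ to $\U$ is of the form $V_k(z)$, so nothing is lost by
working with symmetric modules. In particular $V_k(-1)$ quantizes the twist of
$\Vb_k$ by the diagram automorphism. The constructions use only linear algebra
and square roots. All the matrices can thus be taken algebraic over $\CC(q)$,
and the theorem specializes to generic complex $q$.

\appendix

\section{Generators}\label{agen}

We give the standard action of $E_i$ on $\Vb_1$. In each case $F_i$ is the
transposed matrix.

In cases I and II, $\Vb_1=\CC^n$. For $i\le l$ the basis vectors numbered $i$
and $\bar\imath$ have weights $\e_i$ and $-\e_i$. For $1\le i<l$ we take
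$E_i=e_{i,i+1}-e_{\overline{i+1},\bar\imath}$, and
\begin{align*}
\text{I:}&\quad E_l=e_{l,l+1}-e_{l+1,l+2},& E_0&=\sqrt2\,e_{\bar11},\\
\text{II:}&\quad E_l=\sqrt2\,e_{l,l+1},& E_0&=e_{\bar21}-e_{\bar12}.
\end{align*}
Then $L_0$ preserves the bilinear form $B$ whose nonzero entries are
$B_{i\bar\imath}=1$, except that $B_{i\bar\imath}=-1$ for $i>l$ in case II. The
space $L_1$ consists of the traceless matrices which are self-adjoint for $B$.
It contains the matrices used in sections \ref{sI} and \ref{sII}.

In case III, $\Vb_1=(\CC^2)^{\ot l}$, and the state $|\pm\rangle$ in position $i$
contributes $\pm\frac12\e_i$ to the weight. With $\sigma^\pm|\mp\rangle=|\pm\rangle$,
$\sigma^\pm|\pm\rangle=0$ and $\sigma^z|\pm\rangle=\pm|\pm\rangle$, we take
\[
E_i=\sigma_i^+\sigma_{i+1}^-\quad(1\le i<l),\qquad
E_l=\sigma_l^+/\sqrt2,\qquad E_0=\sigma_1^-/\sqrt2 .
\]
Commuting $F_0$ successively with $F_1,\dots,F_{i-1}$ shows that
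$\sigma_1^z\cdots\sigma_{i-1}^z\sigma_i^+\in L_1$.

In all three cases the eigenvalues of $H_i$ on $\Vb_1$ lie in a set
$\{0,\pm t_i\}$ with $t_i>0$. Put $h_i=H_i$, and let $e_i,f_i$ be $E_i,F_i$
multiplied by $([t_i]_q/t_i)^{1/2}$. Then $[e_i,f_j]=\delta_{ij}[h_i]_q$. For a
Cartan matrix entry $a_{ij}=0$ the $q$-Serre relation is the classical one. For
$a_{ij}<0$ each of its terms vanishes, because $(1-a_{ij})\alpha_i+\alpha_j$ is
not a difference of two weights of $\Vb_1$. This defines the symmetric module
$V_1$.

\section{Tensor product decompositions}\label{adec}

We show that only the $\nu_m$ can occur in $\Vb_k\ot\Vb_r$, each at most once.
We use the easy half of the argument of \cite{PRV}. Let $\mathfrak l\subset L_0$
be the Levi subalgebra whose simple roots are those orthogonal to $\La_r$. A
nonzero highest weight vector of weight $\nu$ in the product has a nonzero
component $w\ot v_r$ along the highest weight vector $v_r$ of $\Vb_r$, and $w$
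is a highest weight vector for $\mathfrak l$. So the multiplicity of $\nu$ is at
most that of the $\mathfrak l$-highest weight $\nu-\La_r$ in $\Vb_k$.

\subsection{$A_{2l}^{(2)}$}

Here $\mathfrak l=gl(r)\oplus so(n-2r)$ and
$\CC^n=\CC^r\oplus\CC^{n-2r}\oplus(\CC^r)^*$. Since $n-2r$ is odd, each
$\bigwedge^p\CC^{n-2r}$ is irreducible, with highest weight $\om_{r+p}-\om_r$.
Pieri's rule for the other two summands leaves one candidate
\[
\nu=\om_c+\om_{r-b}+(\om_{r+p}-\om_r)
\]
for each triple of nonnegative integers $c,b,p$ with $p\le n-2r$ and $k-c-b-p$
even and nonnegative. If $b>0$ the $r$th coordinate of $\nu$ is zero, so
dominance forces $p=0$ or $p=n-2r$.

Put $d=r-b$ if $p=0$, and $d=r+p+b$ if $p>0$. Then $\nu=\om_c+\om_d$, the pair
$(c,d)$ determines the triple, and $|d-r|=b+p$. Hence
$m_{1,2}=\frac12\big(k-c\pm(d-r)\big)$ are nonnegative integers with sum at most
$k$, and $\nu=\nu_m$.

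\subsection{$A_{2l-1}^{(2)}$ and $D_{l+1}^{(2)}$}

By the Poincar\'e-Birkhoff-Witt theorem the $\mathfrak l$-module $\Vb_k$ is a
quotient of $S(\mathfrak n)\ot\CC_{\La_k}$, where $\mathfrak n$ is spanned by the
negative root vectors of $L_0$ outside $\mathfrak l$.

In case II, $\mathfrak n$ is the sum of the vector representation of $sp(2l-2)$,
with highest weight $-\beta_1$, and a line of weight $-\beta_1-\beta_2$. The
symmetric powers of the vector representation are irreducible.

In case III, $\mathfrak l=gl(l)$ and $\mathfrak n$ is dual to
$\CC^l\oplus\bigwedge^2\CC^l$. The character of
$S(\CC^l\oplus\bigwedge^2\CC^l)$ is
$\prod_i(1-x_i)^{-1}\prod_{i<j}(1-x_ix_j)^{-1}$. This is the sum of all Schur
polynomials, each taken once \cite[I.5, Example 4]{Mac}.

So in both cases the highest weights of $S(\mathfrak n)$ are the
$-\sum m_j\beta_j$ with $m_1\ge\dots\ge m_N\ge0$, each once. The weights of
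$\Vb_1$ pair with the coroot of $\beta_1$ to give $0$ or $\pm1$. If
$\La_k-\sum m_j\beta_j$ is a weight of $\Vb_k\subset S^k\Vb_1$, it follows that
$k-2m_1\ge-k$. Thus $m_1\le k$ and $m\in M$.

\end{document}
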